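\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cU{{\mathcal U}}
\def\cY{{\mathcal Y}}
\def\fS{{\mathfrak S}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Li}{Li}

\title{Gaudin's norm formula for the eigenfunctions of the periodic quantum Toda chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Psi$ be a joint eigenfunction of the periodic quantum Toda chain, with any number of particles and any coupling. We prove Gaudin's norm formula for $\Psi$: its squared $L^2$-norm is the squared amplitude of any one of its Bethe waves, multiplied by the Hessian determinant of the Yang--Yang function of Nekrasov--Shatashvili. The formula is exact and requires no genericity assumption.
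\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\geq 2$ be an integer, $n=N-1$, and $\Lambda>0$. The periodic quantum Toda chain has the Hamiltonian
\[
H=\frac12\sum_{j=1}^N p_j^2+\Lambda^2\sum_{j=1}^N e^{x_{j+1}-x_j},\qquad p_j=-i\frac{\partial}{\partial x_j},\quad x_{N+1}=x_1,
\]
where Planck's constant has been absorbed into $\Lambda$. Its commuting integrals are the coefficients of
\begin{align}\label{E:Lax}
T(z)={\rm tr}\,\big(L_N(z)\cdots L_1(z)\big),\qquad L_j(z)=\begin{pmatrix} z-p_j&\Lambda e^{x_j}\\-\Lambda e^{-x_j}&0\end{pmatrix}.
\end{align}
By an \emph{eigenstate} we mean a non-zero joint eigenfunction $\Psi$ of these operators on $\R^N$, of total momentum zero, such that
\[
\Vert\Psi\Vert^2=\int_{\R^n}|\Psi(x_1,\dots,x_n,0)|^2\,dx_1\cdots dx_n<\infty.
\]

In a model solved by the Bethe ansatz, an eigenfunction is a finite sum of plane waves, and the equations for their momenta are governed by a potential, the Yang--Yang function. Gaudin's hypothesis \cite{Gaudin1983}, \cite{GMW1981} is that the squared norm equals the squared amplitude of the waves times the Hessian determinant of this potential. Korepin \cite{Korepin1982} proved it for models with a reference state. The Toda chain has no reference state, and its eigenstates are not finite sums of plane waves. It does have a Yang--Yang function. Nekrasov--Shatashvili \cite{NS2010} found it through gauge theory, and Kozlowski--Teschner \cite{KT2011} derived the resulting Bethe equations from the quantization conditions of Gutzwiller \cite{Gutzwiller1981} and Pasquier--Gaudin \cite{PG1992}. One expects Gaudin's hypothesis to hold for systems of this kind (cf.\,\cite{NS2015}). To our knowledge, however, $\Vert\Psi\Vert^2$ has so far been expressed only as an $n$-fold integral or as a determinant of unevaluated integrals. We prove the hypothesis for all $N$ and $\Lambda$.

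To state the result, let $V=\{\delta\in\R^N \mid \sum_j\delta_j=0\}$, with coordinates $\delta_1,\dots,\delta_n$. A \emph{Bethe wave} of momentum $\delta\in V$ is an entire function on $\C^N$ of the form
\[
\Phi(x)=e^{i\<\delta,x\>}\sum_{\beta\in V\cap\Z^N}b(\beta)e^{\<\beta,x\>}.
\]
Its \emph{squared amplitude} is the constant term of the Laurent series that represents $|\Phi|^2$ on $\R^N$, namely
\[
\cA(\Phi)=\sum_\beta b(\beta)\overline{b(-\beta)}.
\]
For a plane wave this is $|b(0)|^2$. Next, for $\delta\in V$ consider the integral equation
\begin{align}\label{E:NLIE}
X(u)=\int_\R\frac{\ell(u')\,du'}{\pi((u-u')^2+1)},\qquad \ell=\log(1+a_\delta e^X),\qquad a_\delta(u)=\prod_{j=1}^N\frac{\Lambda^2}{(u-\delta_j)^2+\frac14}.
\end{align}
Let $\Omega$ be the set of $\delta\in V$ for which it has a bounded continuous solution $X:\R\to\R$. This set is open and the solution is unique (Lemma \ref{L:YY}). The Yang--Yang function on $\Omega$ is
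\begin{align}\label{E:YY}
\cY(\delta)=-N\log\Lambda\sum_{j=1}^N\delta_j^2+\sum_{j<k}\int_0^{\delta_j-\delta_k}2\im\log\Gamma(1+iu)\,du+\frac1{2\pi}\int_\R\Big(\Li_2(-a_\delta e^X)+\frac12X\ell\Big)\,du.
\end{align}

\begin{thm}\label{T:main}
Let $\Psi$ be an eigenstate. There are a unique $\delta\in\Omega$ with $\delta_1>\cdots>\delta_N$ and a unique decomposition $\Psi=\sum_{\sigma\in\fS_N}\Psi_\sigma$ into non-zero Bethe waves $\Psi_\sigma$ of momenta $(\delta_{\sigma(1)},\dots,\delta_{\sigma(N)})$. The point $\delta$ satisfies the Bethe equations $\partial\cY/\partial\delta_j\in2\pi\Z$ for $1\leq j\leq n$, and
\begin{align}\label{E:Gaudin}
\Vert\Psi\Vert^2=\cA(\Psi_\sigma)\cdot\det\left(\frac{\partial^2\cY}{\partial\delta_j\,\partial\delta_k}(\delta)\right)_{1\leq j,k\leq n}
\end{align}
for every $\sigma\in\fS_N$. Both factors on the right are positive. In particular, $\delta$ is a non-degenerate solution of the Bethe equations.
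\end{thm}

\begin{rmk}
The main assertion is (\ref{E:Gaudin}). The expansion in Bethe waves goes back to Gutzwiller \cite{Gutzwiller1981} and Kharchev--Lebedev \cite{KL1999}, and the Bethe equations to \cite{NS2010} and \cite{KT2011}. We include proofs of both because we need them at every coupling, with no hypothesis on $\delta$. The closest earlier work on the norm is that of Smirnov \cite{Smirnov1998}, who used Sklyanin's separation of variables \cite{Sklyanin1985} to write it as a determinant of deformed Abelian integrals; see also \cite{Babelon2004} and \cite{BGK2016}. We evaluate the integrals in that determinant in Lemma \ref{L:integrals}. For $N=2$ the chain is the modified Mathieu equation, and formulas of this type belong to Sturm--Liouville theory. Gaudin's hypothesis is also known for the Gaudin model of type $A$ by Mukhin--Varchenko \cite{MV2005}, and for a relativistic Toda chain on a periodic integer lattice by van Diejen \cite{vanDiejen2026}. In those models the Bethe vectors are finite sums.
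\end{rmk}

\subsection{A sketch of the proof}

Write $T(z)\Psi=t(z)\Psi$, where
\begin{align}\label{E:t}
t(z)=z^N+E_1z^{n-1}+E_2z^{n-2}+\cdots+E_n.
\end{align}
A count of sign changes shows that $t$ lies in the open set $\cU$ of real polynomials (\ref{E:t}) for which $t^2-4\Lambda^{2N}$ has $2N$ simple real zeros. To every $t\in\cU$, whether it is an eigenvalue or not, we attach real numbers $\delta_1>\cdots>\delta_N$ and phases $\theta_1,\dots,\theta_N$ with $\theta_j-\theta_N=\partial\cY/\partial\delta_j$. Put
\[
J_\theta=\det\left(\frac{\partial(\theta_j-\theta_N)}{\partial E_k}\right)_{1\leq j,k\leq n},\qquad J_\delta=\det\left(\frac{\partial\delta_j}{\partial E_k}\right)_{1\leq j,k\leq n}.
\]
The eigenstate is a Mellin--Barnes integral of Whittaker functions for $\mathrm{GL}_n(\R)$ against a solution of Baxter's equation. We use this integral twice:
\begin{itemize}
\item the Plancherel formula turns $\Vert\Psi\Vert^2$ into a determinant of integrals over $\R$;
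\item the residue theorem turns $\cA(\Psi_\sigma)$ into a determinant of sums over the progressions $\delta_j+i\Z$.
\end{itemize}
After differentiating Baxter's equation with respect to $E_k$, both the integrals and the sums telescope. We obtain
\[
\Vert\Psi\Vert^2=\frac{C_N\cdot J_\theta}{\prod_{j<k}\sinh\pi(\delta_j-\delta_k)},\qquad \cA(\Psi_\sigma)=\frac{C_N\cdot J_\delta}{\prod_{j<k}\sinh\pi(\delta_j-\delta_k)}
\]
with the same constant $C_N$, and (\ref{E:Gaudin}) is the quotient of these two formulas. The device of pairing a varied Baxter equation with a solution is known from the functional separation of variables of Cavagli\`a--Gromov--Levkovich-Maslyuk \cite{CGL2019}.

The numbers $\delta_j$ and $\theta_j$ are constructed in \S\,\ref{S:roots}. The short \S\,\ref{S:proof} deduces Theorem \ref{T:main} from the two formulas above. These are Theorems \ref{T:norm} and \ref{T:amplitude}, and they occupy \S\,\ref{S:norm} and \S\,\ref{S:amplitude}.

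\subsection{Notation}

For a meromorphic function $g$ of one or several variables, let $g^*(z)=\overline{g(\bar z)}$. The letter $C$ denotes positive constants which may change from line to line. An entire function of $\lambda$ \emph{has rate $s$} if it is $O((1+|\lambda|)^Ce^{s\pi|\re\lambda|})$ on each horizontal strip, with $C$ depending on the strip. Put
\[
d=\frac{n(n-1)}2,\qquad \nu=d+n=\frac{nN}2,\qquad C_N=(-1)^\nu4^{-n}\pi^{-3\nu}.
\]
For a tuple $z$ of any length, let
\[
\Delta(z)=\prod_{j<k}(z_j-z_k),\qquad \sh(z)=\prod_{j<k}\sinh\pi(z_j-z_k).
\]
For $z\in\C^N$ and $\sigma\in\fS_N$, write $z^\sigma=(z_{\sigma(1)},\dots,z_{\sigma(N)})$ and $\hat z=(z_1,\dots,z_n)$. Then
\begin{align}\label{E:product}
\prod_{j=1}^n\ \prod_{1\leq k\leq N,\,k\neq j}\sinh\pi(z_j-z_k)=(-1)^d\sh(\hat z)\sh(z),
\end{align}
and the same identity holds for differences and $\Delta$. We shall use two classical facts, Andr\'eief's identity and a lower bound for the gamma function \cite[5.6.7]{DLMF}.

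\begin{lemma}\label{L:classical}\leavevmode
\begin{itemize}
\item[(1)] If all the products $g_jh_k$ are integrable on $\R$, then
\[
\int_{\R^n}\det(g_k(\lambda_j))\det(h_k(\lambda_j))\,d\lambda=n!\,\det\left(\int_\R g_jh_k\right).
\]
\item[(2)] For real $a\geq\frac12$ and real $b$, we have $|\Gamma(a+ib)|\geq\Gamma(a)(\cosh\pi b)^{-1/2}$.
\end{itemize}
\end{lemma}

\section{Bethe roots for the Toda chain}\label{S:roots}

\subsection{Whittaker functions and separation of variables}

Consider real triangular arrays $Z=(Z_{k,l})_{1\leq l\leq k\leq n}$ with last row $y\in\R^n$. Let $w_k(Z)=\sum_lZ_{k,l}-\sum_lZ_{k-1,l}$. We call the differences $Z_{k,l}-Z_{k+1,l}$ and $Z_{k+1,l+1}-Z_{k,l}$, for $1\leq l\leq k<n$, the \emph{edges} of $Z$. For $\lambda\in\C^n$, the Whittaker function is Givental's integral
\begin{align}\label{E:Givental}
\psi_\lambda(y)=\int_{\R^d}\exp\Big(i\sum_{k=1}^n\lambda_kw_k(Z)-\sum_{\text{edges }\epsilon}e^{\epsilon}\Big)\prod_{l\leq k<n}dZ_{k,l}.
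\end{align}
Define operators $H_k$ in the variables $y$ by writing the upper left entry of $L_n(z)\cdots L_1(z)$, with $\Lambda=1$, as $\sum_k(-1)^kH_kz^{n-k}$. Each term of $H_k$ is, up to sign, a product of some number $l$ of exponentials $e^{y_{j+1}-y_j}$ and of $k-2l$ momenta in the remaining variables. Hence $H_k$ is the elementary symmetric polynomial $e_k(p)$ plus terms of lower order, and its formal transpose is $(-1)^kH_k$. Finally, put
\begin{align}\label{E:mu}
c(\lambda)=\prod_{j<k}\Gamma(i(\lambda_j-\lambda_k)),\qquad \mu(\lambda)=\frac1{(2\pi)^nn!\,c(\lambda)c(-\lambda)}=\frac{\Delta(\lambda)\sh(\lambda)}{(2\pi)^nn!\,\pi^d}.
\end{align}
The next theorem collects standard properties of $\psi_\lambda$. See \cite{Givental1997}, \cite{GKLO2006} for (1), \cite{STS1994}, \cite{Kozlowski2015} for (2), and \cite{Hashizume1982}, \cite{BO2011} for (3).

\begin{thm}\label{T:Whittaker}\leavevmode
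\begin{itemize}
\item[(1)] The function $\psi_\lambda(y)$ is entire in $(\lambda,y)$ and symmetric in $\lambda$, and $H_k\psi_\lambda=e_k(\lambda)\psi_\lambda$.
\item[(2)] The map $G\mapsto\int_{\R^n}G(\lambda)\psi_\lambda\,\mu(\lambda)\,d\lambda$ is an isometry from the symmetric functions in $L^2(\R^n,\mu\,d\lambda)$ to $L^2(\R^n,dy)$.
\item[(3)] If $\lambda_j-\lambda_k\notin i\Z$ for $j\neq k$, then $\psi_\lambda=\sum_{w\in\fS_n}c(w\lambda)M_{w\lambda}$. Here $M_\lambda(y)$ is $e^{i\<\lambda,y\>}$ times an everywhere convergent power series in the $e^{y_{j+1}-y_j}$ with constant term $1$.
\end{itemize}
\end{thm}

Let $U_j$ be the translation of $y_j$ by $2\pi i$. Since $U_jM_\lambda=e^{-2\pi\lambda_j}M_\lambda$, we have
\begin{align}\label{E:projector}
c(\lambda)M_\lambda=\prod_{j=1}^n\prod_{k\neq j}\frac{U_j-e^{-2\pi\lambda_k}}{e^{-2\pi\lambda_j}-e^{-2\pi\lambda_k}}\cdot\psi_\lambda.
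\end{align}
This formula shows that (3) follows by continuity from the case of generic $\lambda$. It also gives $H_kM_\lambda=e_k(\lambda)M_\lambda$. From $\psi_\lambda^*=\psi_{-\bar\lambda}$ we get $M_\lambda^*=M_{-\bar\lambda}$.

Kharchev--Lebedev \cite{KL1999} built eigenstates from the Pasquier--Gaudin solutions of Baxter's equation, and An \cite{An2009} proved that there are no others. In our normalization the result reads as follows.

\begin{thm}[Kharchev--Lebedev, An]\label{T:SoV}
Let $\Psi$ be an eigenstate with eigenvalue $t$. Then $t$ is real, and there is an entire solution $q$ of rate $-N/2$ of Baxter's equation
\begin{align}\label{E:Baxter}
t(\lambda)q(\lambda)=\Lambda^N\big(i^Nq(\lambda+i)+i^{-N}q(\lambda-i)\big)
\end{align}
such that
\begin{align}\label{E:SoV}
\Psi(x)=\int_{\R^n}q(\lambda_1)\cdots q(\lambda_n)\,\psi_\lambda(y)\,\mu(\lambda)\,d\lambda,\qquad y_j=x_j-x_N+(2j-N)\log\Lambda.
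\end{align}
\end{thm}

\subsection{Location of the eigenvalues}

The following lemma is what allows us to treat every value of $\Lambda$.

\begin{lemma}\label{L:location}
The eigenvalue $t$ of an eigenstate belongs to $\cU$.
\end{lemma}

\begin{proof}
The function $q^*$ also solves (\ref{E:Baxter}). Replacing $q$ by $q+q^*$ or by $i(q-q^*)$, we get a non-zero solution of rate $-N/2$ which is real on $\R$. Let $0\leq b\leq N-2$, put $k=N-2-2b$, and set $g(\lambda)=q(\lambda)e^{\pi k\lambda/2}$. This function is real on $\R$ and decays exponentially on horizontal strips. As $i^{N-k}=(-1)^{b+1}$, equation (\ref{E:Baxter}) becomes
\[
t(\lambda)g(\lambda)=(-1)^{b+1}\Lambda^N\big(g(\lambda+i)+g(\lambda-i)\big).
\]
The sum of the two shifts acts on the Fourier transform of $g$ as multiplication by $2\cosh$. Hence $(-1)^{b+1}\int_\R tg^2>2\Lambda^N\int_\R g^2$. For $\kappa=\pm2\Lambda^N$ we obtain
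\begin{align}\label{E:signs}
(-1)^b\int_\R(t(\lambda)-\kappa)\,q(\lambda)^2e^{\pi(N-2-2b)\lambda}\,d\lambda<0,\qquad 0\leq b\leq N-2.
\end{align}
Let $s_1,\dots,s_r$ be the real points at which $t-\kappa$ changes sign, and suppose $r<N$. Then $r\leq N-2$ by parity. We have
\[
h(\lambda)=e^{\pi(N-2-r)\lambda}\prod_{l=1}^r\sinh\pi(\lambda-s_l)=\sum_{b=0}^r(-1)^bh_b\,e^{\pi(N-2-2b)\lambda}
\]
with all $h_b>0$. By (\ref{E:signs}), the integral of $(t-\kappa)hq^2$ is negative. But $(t-\kappa)h\geq0$ on $\R$. So $r=N$ for both values of $\kappa$.
\end{proof}

Let $t\in\cU$. Rolle's theorem, applied to $t\pm2\Lambda^N$, shows that $t'$ has real zeros $\gamma_1>\cdots>\gamma_n$ and that
\begin{align}\label{E:critical}
(-1)^jt(\gamma_j)>2\Lambda^N.
\end{align}
Thus $t$ has real zeros $\tau_1>\gamma_1>\tau_2>\cdots>\gamma_n>\tau_N$, and $\sum_k\tau_k=0$. Note that $t$ remains in $\cU$ when $\Lambda$ is decreased.

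\subsection{Bethe roots via the Hill determinant}

The constructions in the rest of this section are those of \cite{PG1992} and \cite{KT2011}. We check that they do not degenerate anywhere on $\cU$.

Let $t\in\cU$ and $\rho(\lambda)=\Lambda^{2N}/(t(\lambda)t(\lambda+i))$. Define
\[
K(\lambda)=\sum_{I\subset\Z_{\geq1}}\prod_{m\in I}(-\rho(\lambda+im)),\qquad D(\lambda)=\sum_{I\subset\Z}\prod_{m\in I}(-\rho(\lambda+im)),
\]
where $I$ runs over the finite sets containing no two consecutive integers. The sums are dominated by $\prod_m(1+|\rho(\lambda+im)|)$, so they converge locally uniformly away from the poles of their terms. The function $K$ is holomorphic for $\im\lambda>-1$ and tends to $1$ at infinity in $\im\lambda\geq-\frac12$. The function $D$ tends to $1$ at both ends of $\R$, and the substitution $I\mapsto-1-I$ gives $D^*=D$. Separating the sets $I$ according to whether they contain one given integer, we find
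\begin{align}\label{E:K recursion}
K(\lambda-i)=K(\lambda)-\rho(\lambda)K(\lambda+i),\qquad D(\lambda)=K(\lambda-i)K^*(\lambda)-\rho(\lambda-i)K(\lambda)K^*(\lambda-i).
\end{align}
Put
\[
f=f_0K,\qquad f_0(\lambda)=\Lambda^{-iN\lambda}\prod_{k=1}^N\Gamma(1-i(\lambda-\tau_k))^{-1}.
\]
We have $(i\Lambda)^Nf_0(\lambda-i)=t(\lambda)f_0(\lambda)$. By (\ref{E:K recursion}), the function $f$, and with it $f^*$, solves
\begin{align}\label{E:dual Baxter}
t(\lambda)g(\lambda)=\Lambda^N\big(i^Ng(\lambda-i)+i^{-N}g(\lambda+i)\big).
\end{align}
This equation shows that $f$ is entire. Lemma \ref{L:classical}-(2) gives
\begin{align}\label{E:f bound}
|f(\xi+i\eta)|\leq C^{1+|\eta|}\,\Gamma(1+\eta)^{-N}e^{N\pi|\xi|/2},\qquad \xi\in\R,\ \eta\geq-\tfrac12.
\end{align}
The definition of $f$ is holomorphic in $E=(E_1,\dots,E_n)$ on a complex neighbourhood of any point of $\cU$. By Stirling's formula, (\ref{E:dual Baxter}) and Cauchy's estimates, $f$ and the derivatives $\partial f/\partial E_k$ have rate $N/2$, and they tend to $0$ along $\lambda+im$ as $m\to+\infty$.

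For two functions $g$ and $h$, define
\[
\{g,h\}(\lambda)=(i\pi\Lambda)^N\big(g(\lambda-i)h(\lambda)-g(\lambda)h(\lambda-i)\big).
\]
If both solve (\ref{E:dual Baxter}), then $\{g,h\}(\lambda+i)=(-1)^N\{g,h\}(\lambda)$. Let $S=\{f,f^*\}$. The reflection formula for $\Gamma$ and (\ref{E:K recursion}) give
\begin{align}\label{E:Hill}
S(\lambda)=D(\lambda)\prod_{k=1}^N\sinh\pi(\lambda-\tau_k).
\end{align}

\begin{lemma}\label{L:roots}
Let $t\in\cU$. There is $\delta=\delta(t)\in V$, depending smoothly on $t$, with $\delta_1>\cdots>\delta_N$ and
\[
S(\lambda)=\prod_{k=1}^N\sinh\pi(\lambda-\delta_k).
\]
Moreover, $f$ has no zeros in $\im\lambda\geq-\frac12$.
\end{lemma}

\begin{proof}
Since $S$ has rate $N$ and $S(\lambda+i)=(-1)^NS(\lambda)$, the function $e^{N\pi\lambda}S(\lambda)$ is a polynomial of degree at most $N$ in $e^{2\pi\lambda}$. Fix $1\leq j\leq n$ and define a trace class operator $A$ on $\ell^2(\Z)$ by
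\[
(Ah)(m)=\Lambda^N\,\frac{h(m-1)+h(m+1)}{t(\gamma_j+im)}.
\]
The zeros of $t$ are real, so $|t(\gamma_j+im)|\geq|t(\gamma_j)|$, and $\Vert A\Vert<1$ by (\ref{E:critical}). Hence $\det(1+sA)\neq0$ for $0\leq s\leq1$. Expanding this tridiagonal determinant gives the series for $D(\gamma_j)$ with $\rho$ replaced by $s^2\rho$, so it is real. It follows that $D(\gamma_j)>0$. By (\ref{E:Hill}), the real function $S$ has sign $(-1)^j$ at $\gamma_j$, and $S(\lambda)\sim(\pm\frac12)^Ne^{\pm N\pi\lambda}$ as $\lambda\to\pm\infty$. So $S$ has $N$ distinct real zeros $\delta_k$, and it is a constant multiple of $\prod_k\sinh\pi(\lambda-\delta_k)$. The two asymptotic formulas force $\sum_k\delta_k=0$ and show that the constant is $1$. The zeros are simple, so they depend smoothly on $t$.

Evaluating $S=\{f,f^*\}$ at $u+\frac i2$ with $u\in\R$, we get
\begin{align}\label{E:half shift}
|f(u-\tfrac i2)|^2-|f(u+\tfrac i2)|^2=(\pi\Lambda)^{-N}\prod_{k=1}^N\cosh\pi(u-\delta_k)>0.
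\end{align}
Thus $K$ has no zeros on the line $\im\lambda=-\frac12$. This stays true as $\Lambda$ decreases to $0$ with $t$ fixed. During this deformation $K$ tends to $1$ at infinity in $\im\lambda\geq-\frac12$, uniformly in $\Lambda$, and at $\Lambda=0$ we have $K=1$. By the argument principle, $K$ has no zeros in that half-plane. Neither has $f_0$.
\end{proof}

We call $\delta_1,\dots,\delta_N$ the \emph{Bethe roots} of $t$.

\subsection{Phases via the Yang--Yang function}

For $\delta\in\Omega$ and $1\leq j\leq N$, define
\begin{align}\label{E:theta}
\theta_j=-2N\delta_j\log\Lambda+2\sum_{k=1}^N\im\log\Gamma(1+i(\delta_j-\delta_k))+\frac1\pi\int_\R\frac{(\delta_j-u)\,\ell(u)}{(\delta_j-u)^2+\frac14}\,du.
\end{align}

\begin{lemma}\label{L:YY}
The set $\Omega$ is open. The bounded solution of (\ref{E:NLIE}) is unique and depends smoothly on $\delta\in\Omega$. We have $\partial\cY/\partial\delta_j=\theta_j-\theta_N$ for $1\leq j\leq n$.
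\end{lemma}

\begin{proof}
The kernel in (\ref{E:NLIE}) is positive with integral $1$. The derivative $a_\delta e^X/(1+a_\delta e^X)$ of $\ell$ with respect to $X$ is bounded by a constant less than $1$ as long as $X$ is bounded. So the right-hand side of the equation for $X$ has Lipschitz constant less than $1$ on each ball of the Banach space $C_b(\R)$. This gives uniqueness, and the implicit function theorem gives openness and smoothness.

Let a dot denote a derivative in $\delta$. The functions $\ell$ and $\dot\ell$ are $O(|u|^{-2N})$, and $\int\dot X\ell=\int X\dot\ell$ because the kernel is symmetric. The derivative of the last term of (\ref{E:YY}) is therefore
\[
\frac1{2\pi}\int_\R\Big(-\ell\,\frac{\dot a_\delta}{a_\delta}-\ell\dot X+\frac12\dot X\ell+\frac12X\dot\ell\Big)du=-\frac1{2\pi}\int_\R\ell\,\frac{\dot a_\delta}{a_\delta}\,du=\sum_{j=1}^N\frac{\dot\delta_j}\pi\int_\R\frac{(\delta_j-u)\,\ell(u)}{(\delta_j-u)^2+\frac14}\,du.
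\]
Thus $d\cY=\sum_{j=1}^N\theta_j\,d\delta_j$, and $d\delta_N=-\sum_{j\leq n}d\delta_j$ on $V$.
\end{proof}

\begin{lemma}\label{L:phases}
Let $t\in\cU$ and $\delta=\delta(t)$.
\begin{itemize}
\item[(1)] We have $\delta\in\Omega$, and $f(\delta_j+im)=e^{i\theta_j}f^*(\delta_j+im)$ for all $1\leq j\leq N$ and $m\in\Z$.
\item[(2)] We have $(-1)^\nu J_\delta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $v$ by
\begin{align}\label{E:v}
f(\lambda)=v(\lambda)\,\Lambda^{-iN\lambda}\prod_{k=1}^N\Gamma(1-i(\lambda-\delta_k))^{-1}.
\end{align}
By Lemma \ref{L:roots}, $v$ is holomorphic and non-zero in $\im\lambda\geq-\frac12$. It tends to $1$ at infinity there, by Stirling's formula and $\sum_k\delta_k=\sum_k\tau_k$. Since $|\Gamma(\frac12+iu)|^2=\pi/\cosh\pi u$, the identity (\ref{E:half shift}) reads
\[
|v(u-\tfrac i2)|^2=1+a_\delta(u)\,|v(u+\tfrac i2)|^2.
\]
Put $X(u)=\log|v(u+\frac i2)|^2$, so that $\ell(u)=\log|v(u-\frac i2)|^2$. Poisson's formula for the bounded harmonic function $\log|v|^2$ is then (\ref{E:NLIE}). Hence $\delta\in\Omega$. Moreover,
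\begin{align}\label{E:Schwarz}
\log v(\lambda)=\frac1{2\pi i}\int_\R\frac{\ell(u)\,du}{u-\lambda-\frac i2},\qquad\im\lambda>-\tfrac12,
\end{align}
because the two sides have the same real part and tend to $0$ as $\im\lambda\to\infty$. Comparing (\ref{E:v}) and (\ref{E:Schwarz}) with (\ref{E:theta}), we see that $\theta_j$ is twice an argument of $f(\delta_j)\neq0$. This proves (1) for $m=0$. The equation $\{f,f^*\}(\delta_j)=0$ gives the case $m=-1$, and the recursion (\ref{E:dual Baxter}) gives all $m$.

By Lemma \ref{L:YY}, the formulas (\ref{E:v}) and (\ref{E:Schwarz}) express $f(\lambda)$, for $\im\lambda>-\frac12$, as a smooth non-vanishing function of $\delta\in\Omega$. By (\ref{E:dual Baxter}), $t(\lambda)$ is then a smooth function of $\delta(t)$ for each $\lambda$ with $\im\lambda>\frac12$. So the differential of $t\mapsto\delta(t)$ is injective, that is, $J_\delta\neq0$. To find the sign, decrease $\Lambda$ to $0$ with $t$ fixed. By (\ref{E:Hill}), the Bethe roots are smooth in $(\Lambda,E)$ up to $\Lambda=0$, where $\delta=\tau$. At that point (\ref{E:product}) gives
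\[
J_\delta=\det\left(-\frac{\tau_j^{n-k}}{t'(\tau_j)}\right)_{1\leq j,k\leq n}=\frac{(-1)^{n+d}}{\Delta(\tau)}.
\]
Since $\Delta(\tau)>0$, this proves (2).
\end{proof}

\subsection{The Bethe equations}

\begin{lemma}\label{L:Bethe}
Let $t$ and $q$ be as in Theorem \ref{T:SoV}. Then $\theta_j-\theta_N\in2\pi\Z$ for all $j$, and $q$ is a constant multiple of
\begin{align}\label{E:q}
\frac{F-F^*}{2iS},\qquad F=e^{-i\theta_N/2}f.
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{L:location} we have $t\in\cU$. The function $g=qS$ solves (\ref{E:dual Baxter}). The quotients $\{g,f\}/S$ and $\{f^*,g\}/S$ are entire, $i$-periodic and of rate $0$. Hence they are constant. The identity
\[
\{f,f^*\}\,g+\{f^*,g\}\,f+\{g,f\}\,f^*=0
\]
now shows that $g=\alpha f+\beta f^*$ with constants $\alpha,\beta$, not both zero. As $g(\delta_j)=0$ and $f(\delta_j)\neq0$, Lemma \ref{L:phases} gives $\beta=-\alpha e^{i\theta_j}$ for every $j$. Both assertions follow.
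\end{proof}

We call $\Psi$ \emph{normalized} if $q$ is equal to (\ref{E:q}). Then $q$ is real on $\R$, and
\begin{align}\label{E:F=F*}
F(\delta_j+im)=F^*(\delta_j+im),\qquad 1\leq j\leq N,\ m\in\Z.
\end{align}

\section{Proof of the main theorem}\label{S:proof}

We prove Theorem \ref{T:main} together with the value of the amplitude.

\begin{thm}
Theorem \ref{T:main} holds with $\delta=\delta(t)$, where $t$ is the eigenvalue of $\Psi$. If $\Psi$ is normalized, then
\[
\Vert\Psi\Vert^2=\frac{4^{-n}\pi^{-3\nu}\,|J_\delta|}{\sh(\delta)}\cdot\det\left(\frac{\partial^2\cY}{\partial\delta_j\,\partial\delta_k}(\delta)\right)_{1\leq j,k\leq n}.
\]
\end{thm}

\begin{proof}
Both sides of (\ref{E:Gaudin}) scale in the same way with $\Psi$, so we may take $\Psi$ normalized. Lemmas \ref{L:location}, \ref{L:roots} and \ref{L:phases} show that $\delta\in\Omega$ and $\delta_1>\cdots>\delta_N$. Lemmas \ref{L:YY} and \ref{L:Bethe} give the Bethe equations. The decomposition into Bethe waves is Lemma \ref{L:expansion} below. Theorems \ref{T:norm} and \ref{T:amplitude} below state that
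\[
\Vert\Psi\Vert^2=\frac{C_N\cdot J_\theta}{\sh(\delta)},\qquad\cA(\Psi_\sigma)=\frac{C_N\cdot J_\delta}{\sh(\delta)}.
\]
By Lemma \ref{L:YY} and the chain rule, $J_\theta$ is the Hessian determinant of $\cY$ multiplied by $J_\delta$. This proves (\ref{E:Gaudin}). Lemma \ref{L:phases}-(2) gives $C_NJ_\delta=4^{-n}\pi^{-3\nu}|J_\delta|>0$. So $\cA(\Psi_\sigma)$ is positive, and therefore so is the Hessian determinant. In particular $\Psi_\sigma\neq0$.

Finally, Bethe waves of distinct momenta are joint eigenfunctions of the translations $x_j\mapsto x_j+2\pi i$ with distinct eigenvalues. This gives the uniqueness of $\delta$ and of the decomposition.
\end{proof}

\begin{rmk}
In the limit $\Lambda\to0$ with $t$ fixed, $|J_\delta|$ becomes $1/\Delta(\delta)$. The first factor in the theorem is then a constant multiple of $\prod_{j<k}|\Gamma(i(\delta_j-\delta_k))|^2$, the squared amplitude of the scattering waves of the open chain with $N$ particles.
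\end{rmk}

\section{The norm and the Jacobian of the phases}\label{S:norm}

In this section and the next, $\Psi$ is a normalized eigenstate with eigenvalue $t$. Here we compute $\Vert\Psi\Vert^2$; the result is Theorem \ref{T:norm}.

We vary $t$ inside $\cU$, and a dot denotes $\partial/\partial E_k$ at the eigenvalue, so that $\dot t(\lambda)=\lambda^{n-k}$. For nearby polynomials we still write $F=e^{-i\theta/2}f$, where the constant $\theta$ is the value of $\theta_N$ at the eigenvalue. Thus $S=\{F,F^*\}$ throughout the variation. The following identity is a difference analogue of Green's formula.

\begin{lemma}\label{L:Green}
Let $g$ be a solution of (\ref{E:dual Baxter}) which depends smoothly on $t$. Then
\[
\pi^N\lambda^{n-k}g(\lambda)^2=\{\dot g,g\}(\lambda)-(-1)^N\{\dot g,g\}(\lambda+i).
\]
\end{lemma}

\begin{proof}
Differentiate (\ref{E:dual Baxter}), multiply by $g(\lambda)$, and subtract (\ref{E:dual Baxter}) multiplied by $\dot g(\lambda)$. The result is
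\[
\dot t\,g^2=(i\Lambda)^N\big(\dot g(\lambda-i)g(\lambda)-\dot g(\lambda)g(\lambda-i)\big)-(-i\Lambda)^N\big(\dot g(\lambda)g(\lambda+i)-\dot g(\lambda+i)g(\lambda)\big).\qedhere
\]
\end{proof}

For $1\leq j\leq n$, put
\[
\omega_j(\lambda)=S(\lambda)\big(\coth\pi(\lambda-\delta_j)-\coth\pi(\lambda-\delta_N)\big)=\sinh\pi(\delta_j-\delta_N)\prod_{l\leq n,\,l\neq j}\sinh\pi(\lambda-\delta_l).
\]

\begin{lemma}\label{L:integrals}
For $1\leq j,k\leq n$, we have
\[
\int_\R\lambda^{n-k}\,\omega_j(\lambda)\,q(\lambda)^2\,d\lambda=-\frac1{2\pi^N}\cdot\frac{\partial(\theta_j-\theta_N)}{\partial E_k}.
\]
\end{lemma}

\begin{proof}
Let $g=(F-F^*)/2i$. At the eigenvalue, $g=qS$ vanishes on every $\delta_l+i\Z$. Hence $R=\{\dot g,g\}/S$ is entire, and it has rate $0$. We first compute $R(\delta_l)$. By Lemma \ref{L:phases}-(1), for all nearby polynomials and all $m\in\Z$,
\[
g(\delta_l+im)=\frac{e^{i(\theta_l-\theta)}-1}{2i}\,F^*(\delta_l+im).
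\]
At the eigenvalue $e^{i(\theta_l-\theta)}=1$, so differentiation gives
\[
\dot g+\dot\delta_l\,g'=\tfrac12\dot\theta_l\,F^*\quad\text{on }\delta_l+i\Z,
\]
where the prime is the derivative in $\lambda$. Since $g$ vanishes at $\delta_l$ and $\delta_l-i$, we have $\{h,g\}'(\delta_l)=\{h,g'\}(\delta_l)$ for every entire $h$. Using also $\{g',g'\}=0$ and $\{F^*,g\}=-S/2i$, we obtain
\[
\{\dot g,g\}'(\delta_l)=\{\dot g,g'\}(\delta_l)=\tfrac12\dot\theta_l\,\{F^*,g'\}(\delta_l)=\tfrac12\dot\theta_l\,\{F^*,g\}'(\delta_l)=\tfrac i4\dot\theta_l\,S'(\delta_l).
\]
Therefore $R(\delta_l)=\frac i4\dot\theta_l$.

Let $\chi=\omega_j/S$. This function is $i$-periodic and decays exponentially as $|\re\lambda|\to\infty$. Its only poles in $|\im\lambda|\leq\frac12$ are $\delta_j$ and $\delta_N$, with residues $1/\pi$ and $-1/\pi$. Lemma \ref{L:Green} gives
\[
\pi^N\lambda^{n-k}\omega_j(\lambda)q(\lambda)^2=(R\chi)(\lambda)-(R\chi)(\lambda+i).
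\]
The left-hand side is entire and decays exponentially on horizontal strips, so we may integrate it along $\R-\frac i2$. We get
\[
\pi^N\int_\R\lambda^{n-k}\omega_jq^2\,d\lambda=\Big(\int_{\R-i/2}-\int_{\R+i/2}\Big)R\chi\,d\lambda=2i\big(R(\delta_j)-R(\delta_N)\big)=-\tfrac12(\dot\theta_j-\dot\theta_N).\qedhere
\]
\end{proof}

\begin{thm}\label{T:norm}
We have $\Vert\Psi\Vert^2=C_N\cdot J_\theta/\sh(\delta)$.
\end{thm}

\begin{proof}
The variables $y_j$ are translates of the $x_j-x_N$. By (\ref{E:SoV}), (\ref{E:mu}) and Theorem \ref{T:Whittaker}-(2),
\[
\Vert\Psi\Vert^2=\frac1{(2\pi)^nn!\,\pi^d}\int_{\R^n}\Delta(\lambda)\sh(\lambda)\prod_{j=1}^nq(\lambda_j)^2\,d\lambda.
\]
We have $\Delta(\lambda)=\det(\lambda_j^{n-k})$. Each $\omega_k$ is a linear combination of the $n$ exponentials $e^{\pi(n+1-2l)\lambda}$, $1\leq l\leq n$. By Vandermonde's formula, $\det(\omega_k(\lambda_j))$ is a constant multiple of $\sh(\lambda)$. At $\lambda=\hat\delta$ the matrix is diagonal, and (\ref{E:product}) determines the constant:
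\[
\det(\omega_k(\lambda_j))=(-1)^d\sh(\delta)\sh(\lambda).
\]
Lemma \ref{L:classical}-(1) and Lemma \ref{L:integrals} now give
\[
\Vert\Psi\Vert^2=\frac{(-1)^d}{(2\pi)^n\pi^d\sh(\delta)}\left(-\frac1{2\pi^N}\right)^nJ_\theta.
\]
Since $n+d=\nu$ and $nN=2\nu$, the constant is $C_N$.
\end{proof}

\section{The amplitude and the Jacobian of the Bethe roots}\label{S:amplitude}

We now decompose $\Psi$ into Bethe waves and compute their squared amplitude; the result is Theorem \ref{T:amplitude}. The decomposition comes from moving the contours in (\ref{E:SoV}), as in \cite{KL1999}. We begin with the estimate that justifies this.

\begin{lemma}\label{L:estimate}
Write $\lambda_j=\xi_j+i\eta_j$. We have
\begin{align}\label{E:estimate}
|\mu(\lambda)\psi_\lambda(y)|\leq\prod_{j=1}^nB(\lambda_j),\qquad B(\xi+i\eta)=C^{1+|\eta|}\,\Gamma(1+|\eta|)^{N-2}e^{(N-1)\pi|\xi|/2},
\end{align}
in each of the following two cases, with $C$ independent of $\lambda$:
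\begin{itemize}
\item[(1)] $y\in\R^n$ is fixed and $\lambda\in\C^n$ is arbitrary;
\item[(2)] $y$ lies in a fixed compact subset of $\C^n$ and $\xi$ lies in a fixed bounded set.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By symmetry we may assume $\xi_1\geq\cdots\geq\xi_n$. Put $|\eta|=\sum_j|\eta_j|$ and let $0\leq\phi<\frac\pi2$. In (\ref{E:Givental}), move $Z_{k,l}$ to $Z_{k,l}+i(n-k)\phi$. Each edge changes by $\pm i\phi$, so the integrand keeps its doubly exponential decay and the shift is allowed. Each $w_k$ changes by $i(n+1-2k)\phi$. Hence
\begin{align}\label{E:rotated}
|\psi_\lambda(y)|\leq e^{-\phi\sum_{j<k}|\xi_j-\xi_k|}\int_{\R^d}\exp\Big(|\eta|\max_k|w_k(Z)|-\cos\phi\sum_\epsilon e^\epsilon\Big)\,dZ.
\end{align}
Let $a=a(Z)$ be the maximum of $0$ and of all edges of $Z$. The array $Z'_{k,l}=Z_{k,l}+(k+1-2l)a$ has the same row sums as $Z$, and its rows interlace: $Z'_{k+1,l}\geq Z'_{k,l}\geq Z'_{k+1,l+1}$. So its entries and the numbers $w_k(Z)$ lie between $Z'_{n,n}$ and $Z'_{n,1}$. It follows that $|w_k(Z)|\leq C+(n-1)a$, and that the arrays with $m\leq a<m+1$ have volume at most $C(1+m)^d$. Also $\sum_\epsilon e^\epsilon\geq e^a-1$. With $s=(n-1)|\eta|$, the integral in (\ref{E:rotated}) is therefore at most
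\[
C^{1+|\eta|}\sum_{m\geq0}(1+m)^de^{sm}\exp(-e^m\cos\phi)\leq C^{1+|\eta|}\,\Gamma(1+s)\leq C^{1+|\eta|}\prod_{j=1}^n\Gamma(1+|\eta_j|)^{N-2}.
\]
Here we used $z^se^{-z}\leq\Gamma(1+s)$ with $z=\frac12e^m\cos\phi$, and then Stirling's formula. Finally,
\[
|\mu(\lambda)|\leq C(1+|\lambda|)^de^{\pi\sum_{j<k}|\xi_j-\xi_k|},\qquad\sum_{j<k}|\xi_j-\xi_k|\leq(N-2)\sum_j|\xi_j|.
\]
Choosing $\phi$ with $(\pi-\phi)(N-2)<(N-1)\pi/2$, we obtain (\ref{E:estimate}).

(2) For $y$ in the polydisc $|y_j|\leq1$, every edge has imaginary part at most $1<\frac\pi2$ in absolute value. The argument above with $\phi=0$ then bounds $\psi_\lambda(y)$ by $C^{1+|\eta|}\prod_j\Gamma(1+|\eta_j|)^{N-2}$. By Cauchy's estimates, a bound of this form holds for each fixed derivative of $\psi_\lambda$ at $0$.

Let $\{p^\alpha\}$ be a monomial basis of $\C[p_1,\dots,p_n]$ over the symmetric polynomials. Recall that $H_k$ is $e_k(p)$ plus terms of lower order with entire coefficients. By induction on the degree $|\beta|$, it follows that
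\[
p^\beta\psi_\lambda=\sum_\alpha P_{\beta,\alpha}(y,\lambda)\,p^\alpha\psi_\lambda,
\]
where $P_{\beta,\alpha}$ is entire in $y$ and polynomial in $\lambda$ of degree at most $|\beta|-|\alpha|$. Hence the vector $W=((1+|\lambda|)^{-|\alpha|}p^\alpha\psi_\lambda)_\alpha$ satisfies $|\partial W/\partial y_j|\leq C(1+|\lambda|)|W|$ on compact subsets of $\C^n$. Gronwall's inequality gives $|W(y)|\leq e^{C(1+|\lambda|)}|W(0)|$. Since $\xi$ is bounded, this proves (\ref{E:estimate}).
\end{proof}

For $1\leq j\leq N$ and $m\in\Z$, let
\[
r_j(m)=\operatorname*{Res}_{\lambda=\delta_j+im}\frac{F(\lambda)}{S(\lambda)}=(-1)^{Nm}\,\frac{F(\delta_j+im)}{S'(\delta_j)}.
\]
By (\ref{E:F=F*}) and (\ref{E:f bound}), we have
\begin{align}\label{E:r}
\overline{r_j(m)}=r_j(-m),\qquad|r_j(m)|\leq C^{1+|m|}\,(|m|!)^{-N}.
\end{align}
For $\sigma\in\fS_N$ and $m\in\Z^n$, put $\lambda(\sigma,m)=(\delta_{\sigma(j)}+im_j)_{1\leq j\leq n}$ and $r_\sigma(m)=\prod_{j=1}^nr_{\sigma(j)}(m_j)$.

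\begin{lemma}\label{L:expansion}
The series
\begin{align}\label{E:wave}
\Psi_\sigma(x)=n!\,\pi^n\sum_{m\in\Z^n}r_\sigma(m)\,\big[\mu(\lambda)c(\lambda)M_\lambda(y)\big]_{\lambda=\lambda(\sigma,m)}
\end{align}
converges absolutely and locally uniformly on $\C^N$. It is a Bethe wave of momentum $\delta^\sigma$, and $\Psi=\sum_\sigma\Psi_\sigma$.
\end{lemma}

\begin{proof}
The entries of $\lambda(\sigma,m)$ have distinct real parts, so Theorem \ref{T:Whittaker}-(3) applies. The operator in (\ref{E:projector}) does not depend on $m$. Convergence therefore follows from Lemma \ref{L:estimate}-(2) and (\ref{E:r}). The function $e^{-i\<\delta^\sigma,x\>}\Psi_\sigma(x)$ is entire, depends only on $y$, and is $2\pi i$-periodic in each $y_j$. So $\Psi_\sigma$ is a Bethe wave of momentum $\delta^\sigma$.

Let $h$ be an entire function of one variable with $|h|\leq CB$. We claim that
\begin{align}\label{E:residues}
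\int_\R q(\lambda)h(\lambda)\,d\lambda=\pi\sum_{j=1}^N\sum_{m\in\Z}r_j(m)\,h(\delta_j+im).
\end{align}
Move the line of integration to $\R-\frac i2$ and write $q=\frac1{2i}(F/S-F^*/S)$. We have $|S(\xi+i\eta)|\geq C^{-1}e^{N\pi|\xi|}$ when $\eta\in\frac12+\Z$, and also when $|\xi|$ is large. At such points with $\eta\geq-\frac12$, the bound (\ref{E:f bound}) gives
\[
|Fh/S|\leq C^{1+|\eta|}\,\Gamma(1+|\eta|)^{-2}e^{-\pi|\xi|/2}.
\]
So the contour for $Fh/S$ can be moved upwards to infinity, and this collects the poles with $m\geq0$. In the same way the contour for $F^*h/S$ can be moved downwards, and this collects the poles with $m<0$. By (\ref{E:F=F*}), the two contributions add up to (\ref{E:residues}).

Both $\int_\R|q|B$ and $\sum_m|r_j(m)|B(\delta_j+im)$ are finite. By Lemma \ref{L:estimate}-(1) and Fubini's theorem, we may apply (\ref{E:residues}) to each variable of (\ref{E:SoV}) in turn. The terms in which one Bethe root is used twice vanish, because $\mu(\lambda)=0$ when $\lambda_j-\lambda_k\in i\Z$ for some $j\neq k$. Thus, for real $x$,
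\[
\Psi(x)=\pi^n\sum_{\sigma\in\fS_N}\sum_{m\in\Z^n}r_\sigma(m)\,\big[\mu(\lambda)\psi_\lambda(y)\big]_{\lambda=\lambda(\sigma,m)}.
\]
Insert Theorem \ref{T:Whittaker}-(3). The coefficient $r_\sigma(m)\mu(\lambda)$ is unchanged when the entries of $\lambda$ are permuted, so the $n!$ elements of $\fS_n$ contribute equally. This gives $\Psi=\sum_\sigma\Psi_\sigma$.
\end{proof}

The next lemma is the discrete counterpart of Lemma \ref{L:integrals}.

\begin{lemma}\label{L:sums}
For $1\leq j\leq N$ and $1\leq k\leq n$, we have
\[
\sum_{m\in\Z}(-1)^{Nm}(\delta_j+im)^{n-k}\,r_j(m)^2=-\frac1{\pi^NS'(\delta_j)}\cdot\frac{\partial\delta_j}{\partial E_k}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:Green} at $\lambda=\delta_j+im$, with $g=F$ for $m\geq0$ and with $g=F^*$ for $m<0$. The functions $F$ and $\dot F$ tend to $0$ as $m\to+\infty$, and $F^*$ and $\dot F^*$ tend to $0$ as $m\to-\infty$. So both sums telescope, and (\ref{E:F=F*}) gives
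\begin{align*}
\pi^N\sum_{m\in\Z}(-1)^{Nm}(\delta_j+im)^{n-k}F(\delta_j+im)^2&=\{\dot F,F\}(\delta_j)-\{\dot F^*,F^*\}(\delta_j)\\
&=\{\dot F,F^*\}(\delta_j)+\{F,\dot F^*\}(\delta_j)=\dot S(\delta_j).
\end{align*}
Differentiating $S(\delta_j)=0$ gives $\dot S(\delta_j)=-\dot\delta_jS'(\delta_j)$. It remains to divide by $\pi^NS'(\delta_j)^2$.
\end{proof}

\begin{thm}\label{T:amplitude}
For every $\sigma\in\fS_N$, we have $\cA(\Psi_\sigma)=C_N\cdot J_\delta/\sh(\delta)$.
\end{thm}

\begin{proof}
For an entire function $G(y)$ which is $2\pi i$-periodic in each variable, let $[G]$ be its mean value over the torus $(i\R/2\pi i\Z)^n$. This is the constant term of its Laurent series, so $\cA(\Psi_\sigma)=[\Psi_\sigma\Psi_\sigma^*]$. Conjugate (\ref{E:wave}), replace $m$ by $-m$, and use (\ref{E:r}). We get
\[
\Psi_\sigma^*=n!\,\pi^n\sum_{m\in\Z^n}r_\sigma(m)\,\mu(\lambda)c(-\lambda)M_{-\lambda},\qquad\lambda=\lambda(\sigma,m).
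\]
Let $\lambda=\lambda(\sigma,m)$ and $\lambda'=\lambda(\sigma,m')$. The product $M_\lambda M_{-\lambda'}$ is periodic, and so is the product of any derivatives of the two factors. The transpose of $H_k$ is $(-1)^kH_k$, so integration by parts on the torus gives
\[
\big(e_k(\lambda)-e_k(\lambda')\big)\,[M_\lambda M_{-\lambda'}]=0,\qquad1\leq k\leq n.
\]
Thus $[M_\lambda M_{-\lambda'}]=0$ unless $\lambda'$ is a permutation of $\lambda$. As the Bethe roots are real and distinct, this happens only for $m=m'$. In that case $M_\lambda M_{-\lambda}$ is a power series in the $e^{y_{j+1}-y_j}$ with constant term $1$, so $[M_\lambda M_{-\lambda}]=1$. By (\ref{E:mu}), we conclude that
\[
\cA(\Psi_\sigma)=(n!\,\pi^n)^2\sum_mr_\sigma(m)^2\mu(\lambda)^2c(\lambda)c(-\lambda)=\frac1{4^n\pi^d}\sum_mr_\sigma(m)^2\Delta(\lambda)\sh(\lambda),
\]
again with $\lambda=\lambda(\sigma,m)$.

Put $z=\delta^\sigma$. Since $n-1\equiv N\pmod 2$, we have $\sh(\lambda)=(-1)^{N(m_1+\cdots+m_n)}\sh(\hat z)$. Write $\Delta(\lambda)=\det(\lambda_j^{n-k})$ and sum row by row. Lemma \ref{L:sums} gives
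\[
\cA(\Psi_\sigma)=\frac{\sh(\hat z)}{4^n\pi^d}\cdot\frac{(-\pi^{-N})^n}{\prod_{j\leq n}S'(z_j)}\cdot\det\left(\frac{\partial z_j}{\partial E_k}\right)_{1\leq j,k\leq n}.
\]
By (\ref{E:product}), $\prod_{j\leq n}S'(z_j)=(-1)^d\pi^n\sh(\hat z)\sh(z)$. Therefore
\[
\cA(\Psi_\sigma)=\frac{C_N}{\sh(z)}\cdot\det\left(\frac{\partial z_j}{\partial E_k}\right)_{1\leq j,k\leq n}.
\]
The permutation $\sigma$ acts on $V$ with determinant ${\rm sgn}(\sigma)$, so the last determinant is ${\rm sgn}(\sigma)J_\delta$. Since $\sh(z)={\rm sgn}(\sigma)\sh(\delta)$, the theorem follows.
\end{proof}

\end{document}
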